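\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Power-law onset of the excitonic gap in self-consistently screened two-dimensional semimetals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the static excitonic gap equation for $N$ species of Dirac fermions, allowing for the fact that the gap weakens the screening of the Coulomb interaction. This feedback has been thought to leave the critical point intact. We prove that it does so only for $N\le N_t$, where $1<N_t<2.7$. For larger $N$ the gap opens before the semimetal becomes linearly unstable, the Kosterlitz-Thouless law is replaced by a power law with an $N$-dependent exponent, and near this onset the thermal transition is discontinuous. There is no critical number of species. The early onset is also established for the polarization computed from the full momentum-dependent gap.
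\end{abstract}

\maketitle

In a two-dimensional semimetal such as graphene, the Coulomb attraction between electrons and holes keeps its long range and, if strong enough, can open an excitonic gap \cite{DVK,GGMS}. The mechanism is a close relative of chiral symmetry breaking in $QED_{2+1}$ \cite{ANW}. It is governed by the coupling $g=2\pi e^2/\epsilon v_F$ and the number $N$ of four-component fermion species.

Leal and Khveshchenko \cite{LK} solved the static gap equation numerically. They found a critical coupling $g_c\approx7$ at $N=2$, no gap at any coupling for $N$ above about $2.6$, and a transition of the Kosterlitz-Thouless (KT) type. The exact linear threshold of their equation, $g_c/2\pi\approx1.62$ and $N_c\approx2.8$, was later obtained in Ref.~\cite{GGG}. Retardation, velocity renormalization and vertex corrections have since been included in various ways, and they move these numbers considerably \cite{later}.

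A gapped Dirac sea screens less than a gapless one. It is generally held that this feedback cannot affect the critical point, either because the equation can be linearized there \cite{LLC}, or because an infrared change of the kernel should alter only the prefactor of the KT law \cite{GGMS}. A numerical study of the coupled equations reported a larger gap with an unchanged critical point \cite{WL}, and the same conclusion was reached in $QED_{2+1}$ \cite{QEDfb}. Self-consistent screening did lower the critical coupling in Ref.~\cite{Carrington}, but there the polarization also includes the velocity renormalization of the gapless phase.

Here we prove that the feedback alone can change both the position and the nature of the transition. Linearization fails because the gap is the only infrared scale. However small it is, it changes the interaction by a finite factor at momenta of its own order.

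We keep the static, bare-vertex approximation of Ref.~\cite{LK} and set $v_F=\hbar=1$. With $q=|{\bf p}-{\bf k}|$ and $E=\sqrt{k^2+\Delta({\bf k})^2}$, the gap equation is
\begin{equation}
\Delta({\bf p})=\int_{k<\Lambda}\frac{d^2k}{8\pi^2}\,\frac{g}{q+Ng\chi(q)}\,\frac{\Delta({\bf k})}{E}\tanh\frac{E}{2T}.
\label{gap}
\end{equation}
A gapped solution will mean a bounded positive one. The static polarization of fermions with mass $m$ is \cite{GGMS}
\begin{equation}
\chi(q)=\frac1\pi\int_0^1dx\left[2T\ln\Big(2\cosh\frac{R}{2T}\Big)-\frac{m^2}{R}\tanh\frac{R}{2T}\right],
\qquad R=\sqrt{m^2+x(1-x)q^2}.
\label{pol}
\end{equation}
Reference \cite{LK} uses the massless polarization. We impose $m=\Delta(0)$, a prescription familiar from $QED_{2+1}$ \cite{QEDfb}. At $T=0$,
\begin{equation}
\chi(q)=\frac q8 f\Big(\frac qm\Big),\qquad
f(q)=\frac8\pi\int_0^1\frac{x(1-x)\,q\,dx}{\sqrt{1+x(1-x)q^2}}
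=\frac2\pi\Big[\frac2q+\Big(1-\frac4{q^2}\Big)\arctan\frac q2\Big].
\label{f}
\end{equation}
The function $f$ increases from $0$ to $1$. It obeys $f\le4q/3\pi$, with equality up to $O(q^3)$ at small $q$. Moreover, $1-f=O(q^{-2})$ and $\int_0^\infty(1-f)\,dq=8/\pi$.

Let $b=Ng/8$, and let $\lambda=g/[4\pi(1+b)]$ be the screened coupling at $q\gg m$. The linearized equation without cutoff has the solutions $p^{-1/2\pm i\nu}$, where $\nu^2$ is the unique root above $-1/4$ of
\begin{equation}
\frac1\lambda=\frac{\Gamma(\frac14+\frac{i\nu}2)\Gamma(\frac14-\frac{i\nu}2)}{2\Gamma(\frac34+\frac{i\nu}2)\Gamma(\frac34-\frac{i\nu}2)}
=\sum_{n\ge0}\frac{2a_nc_n}{a_n^2+\nu^2},\qquad
a_n=2n+\tfrac12,\quad c_n=4^{-2n}\binom{2n}{n}^2.
\label{nu}
\end{equation}
This root vanishes at $\lambda_c=4\pi^2/\Gamma(1/4)^4\approx0.2285$, which gives the linear threshold \cite{GGG}
\begin{equation}
g_c(N)=\frac{4\pi\lambda_c}{1-N/N_c},\qquad N_c=\frac{2}{\pi\lambda_c}\approx2.786 .
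\end{equation}
We put $g_c=\infty$ for $N\ge N_c$. For $\lambda\le\lambda_c$ we write $\nu^2=-\mu^2$ with $0\le\mu<1/2$. The notation $X\asymp Y$ means that $X/Y$ lies between two positive constants.

Our results hold for real $N>0$ and are as follows.

(i) At $T=0$ there is a finite threshold $g_*(N)\le g_c(N)$ such that a gapped solution exists if and only if $g>g_*$. It is unique, and $m$ grows continuously from zero. With an absolute constant $c>0$,
\begin{equation}
c\,N^{-1}e^{2N/3}\le g_*(N)\le18\,N^{-1/2}e^{2N/3},
\label{bounds}
\end{equation}
where the lower bound is for $N\ge6$ and the upper one for all $N$.

(ii) There is a number $N_t$, with $1<N_t<2.7$, such that $g_*=g_c$ for $N\le N_t$ and $g_*<g_c$ for $N>N_t$. As $g\downarrow g_*$,
\begin{align}
m&\asymp\Lambda\,e^{-\pi/\nu} &&(N<N_t),\label{KT}\\
m&\asymp\Lambda\,(g-g_*)^{\beta},\qquad \beta=\frac1{2\mu(g_*)} &&(N>N_t).\label{power}
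\end{align}
The exponent $\beta$ decreases continuously from infinity at $N_t$ to one, with $\beta=1+4/(\pi N)+O(N^{-2})$ at large $N$.

(iii) For $g_*<g<g_c$, gapped solutions exist at low temperatures and are absent at high ones. All of them obey $m\ge\vartheta T$ with some $\vartheta(g,N)>0$, so the gap cannot vanish continuously at any $T>0$.

(iv) At $T=0$, replace Eq.~(\ref{f}) by the full bubble
\begin{equation}
\chi_\Delta(q)=\int\frac{d^2k}{(2\pi)^2}\frac{|{\bf n}({\bf k})-{\bf n}({\bf k}+{\bf q})|^2}{E({\bf k})+E({\bf k}+{\bf q})},
\qquad {\bf n}=\frac{({\bf k},\Delta({\bf k}))}{E},
\label{bubble}
\end{equation}
which reduces to it for constant $\Delta$. Replace the sharp cutoff by a fixed Lipschitz profile $0\le\eta(k/\Lambda)\le1$, equal to one below $\Lambda/2$ and to zero above $\Lambda$. Then there is a $\bar g(N)$, bounded on compact sets of $N>0$, such that every value $0<\max\Delta\le\Lambda/4$ is attained by a gapped solution with $g<\bar g$. Since $g_c$ diverges at $N_c$, arbitrarily small gaps occur at couplings bounded away from $g_c$ for all $N$ above some value smaller than $N_c$.

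The proofs use the Kato-Herbst inequality \cite{Herbst},
\begin{equation}
\int d^2p\,d^2k\,\frac{\varphi({\bf p})\varphi({\bf k})}{2\pi|{\bf p}-{\bf k}|}\le\frac1{\lambda_c}\int d^2k\,k\,\varphi({\bf k})^2,
\label{Kato}
\end{equation}
whose constant is sharp. Below, integrals without a measure are over the plane, and $c,C$ denote positive constants.

We first take $T=0$ and write $\Delta(p)=m\,u(p/m)$, $L=\Lambda/m$. With $E=\sqrt{k^2+u^2}$, Eq.~(\ref{gap}) becomes
\begin{equation}
u=K*\psi[u],\qquad \psi[u]=\theta(L-k)\frac uE,\qquad K(q)=\frac{\lambda w(q)}{2\pi q},\qquad w=\frac{1+b}{1+bf},
\label{frozen}
\end{equation}
together with the condition $u(0)=1$, which we drop for the moment. The kernel decreases with $q$ and increases with both $\lambda$ and $b$, and $\lambda\le\lambda w\le g/4\pi$.

Equation (\ref{frozen}) obeys the standard comparison principle for sublinear equations \cite{Krasn}. Let $u$ be a positive solution and $0\le v\le K*\psi[v]$ a bounded nonzero subsolution. If $s=\inf_{k<L}u/v$ were below one, then $u\ge K*\psi[sv]>sK*\psi[v]\ge sv$ with a uniform margin on the disk, which is impossible. Hence $v\le u$, and there is at most one positive solution. Iteration from a large constant decreases to a solution that dominates all subsolutions. This solution is radial and nonincreasing, since convolution preserves these properties.

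Let $F(g,L)=u(0)$, with $F=0$ if there is no positive solution. By comparison, $F$ increases with $L$ and with $K$, strictly so where it is positive. Also $F\le gL/4\pi$. The function $F$ is continuous in all parameters. Indeed, limits of solutions are solutions, and for $s<1$ the strict subsolution $su$ remains a subsolution under small changes of the parameters.

The full problem is thus the scalar equation $F(g,\Lambda/m)=1$. It has a solution, necessarily unique, exactly when $F_\infty(g)=\lim_{L\to\infty}F(g,L)$ exceeds one. Let $g_*$ be the infimum of such $g$. Continuity gives $F_\infty(g_*)\le1$, so $m$ is continuous, increasing, and tends to zero as $g\downarrow g_*$.

For $g\le4\pi\lambda_c$ we have $F=0$, since Eq.~(\ref{Kato}) would give $\int E\psi^2=\int\psi\,K*\psi\le\int k\psi^2$. In the other direction,
\begin{equation}
\int\varphi\,K*\varphi>\int\sqrt{k^2+h^2}\,\varphi^2\quad\hbox{for some $\varphi$ supported in $k<L$}\quad\Longrightarrow\quad F>h .
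\label{crit}
\end{equation}
To see this, note that the compact positive operator $v\mapsto K*[\theta(L-k)v/\sqrt{k^2+h^2}]$ then has a top eigenvalue above one. Its positive eigenfunction, scaled to have maximum $h$, is a strict subsolution. Dilating a near-optimizer of Eq.~(\ref{Kato}) to large momenta shows that $F_\infty>1$ for $\lambda>\lambda_c$, so $g_*\le g_c$. Dilating it to small momenta, with $h$ small, shows that $F>0$ for every $L$ when $g>4\pi\lambda_c$.

Now use (\ref{crit}) with $h=1$ and $\varphi=(a^2+k^2)^{-3/2}$, truncated at a large $L$. In the state $\varphi$ the mean of $k^2$ is $a^2$, so the normalized right-hand side is at most $\sqrt{1+a^2}$. The normalized autocorrelation of $\varphi$ is $(1+q^2/4a^2)^{-3/2}$. Since $\lambda w\ge3/[2N(q+q_0)]$ with $q_0=3\pi/4b$, the normalized left-hand side is at least
\[
\frac3{2N}\int_{q_0}^\infty\frac{dq}{q\,(1+q^2/4a^2)^{3/2}}\ge\frac3{2N}\Big(\ln\frac{2aNg}{3\pi}-1\Big).
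\]
For $a=N^{-1/2}$ this exceeds $\sqrt{1+a^2}$ once $g>\frac{3\pi}2e^{4/3}N^{-1/2}e^{2N/3}$. This proves the upper bound in Eq.~(\ref{bounds}).

The critical behavior follows from an exact counterpart of the approximate differential equation of Refs.~\cite{DVK,GGMS}. Consider solutions of Eq.~(\ref{frozen}) with $L\ge1$ and $u(0)\le1$, and with $u(0)$ bounded away from zero. The constants below are independent of $L$ and locally uniform in $g$. As $w$ and $\psi\le1$ are nonincreasing,
\begin{equation}
u(p)\ge\lambda\int_0^\infty w(q)\psi(p+q)\,dq\ge\lambda\int_p^\infty w\psi\,dk\ge u(0)-\frac{gp}{4\pi}.
\label{low}
\end{equation}
Inserting this in Eq.~(\ref{frozen}) gives $u\ge c/(1+p)$, and hence $E\asymp1+k$.

Put $t=\ln p$, $\ell=\ln L$, $y=p^{1/2}u$ and $z=p^{3/2}\psi$. The angular average of $1/|{\bf p}-{\bf k}|$ is $\sum_nc_nk_<^{2n}/k_>^{2n+1}$, where $k_<$ and $k_>$ are the smaller and larger of $p,k$. Therefore
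\begin{equation}
y=\lambda\,k_0*z+r_1,\qquad k_0(t)=\sum_nc_ne^{-a_n|t|},\qquad r_1=p^{1/2}\,(\tilde K*\psi)(p),
\label{log}
\end{equation}
where $\tilde K=\lambda(w-1)/2\pi q$ and the first convolution is in $t$. Define the smoothed profile
\begin{equation}
Z=\Theta*z,\qquad \Theta(t)=\lambda\sum_n\frac{c_n}{a_n^2+\nu^2}\,e^{-a_n|t|}.
\end{equation}
By Eq.~(\ref{nu}), $\Theta''+\nu^2\Theta=\lambda k_0-\delta(t)$. Since $z$ vanishes for $t>\ell$ and $a_n\ge1/2$, we obtain
\begin{equation}
Z''+\nu^2Z=r_2-r_1\quad(t<\ell),\qquad Z'(\ell)\le-\tfrac12Z(\ell),\qquad r_2=y\,(1-p/E).
\label{ode}
\end{equation}

The bounds $\tilde K\le C/[q(1+q)^2]$ and $\psi\le2/(1+k)$ give $\tilde K*\psi\le C/(1+p)$. Also, $1-p/E\le1/2p^2$. Thus
\begin{equation}
0\le r_1,\,r_2\le Ce^{-|t|/2}.
\label{r}
\end{equation}
From $|\Theta'|\le\frac12e^{-|t|/2}\le C\Theta\le Ck_0$ we get $|Z'|\le CZ\le Cy$ for all $t$. In particular, $Z$ and $Z'$ vanish at $-\infty$. Conversely, for $0\le t\le\ell$ the monotonicity of $u$ gives $Z(t)\ge c\int_{t-1}^tz\,dt'\ge cy(t)$. So $y\asymp Z$ and $r_2\le Ce^{-2t}Z$ on $[0,\ell]$, and $Z(0)\asymp1$.

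For $\lambda\le\lambda_c$ we claim that, on $[0,\ell]$,
\begin{equation}
Z\le Ce^{-\mu t},\qquad\hbox{and}\qquad Z\asymp e^{-\mu t}\ \hbox{ if $\mu$ is bounded away from zero.}
\label{profile}
\end{equation}
The function $P=Z'+\mu Z$ obeys $P'-\mu P\ge-r_1$ and $P(\ell)<0$. Integrating backwards gives $P\le Ce^{-t/2}$. Then $(e^{\mu t}Z)'\le Ce^{(\mu-1/2)t}$, which yields the upper bound. Next, the bounded function $\zeta=-Z'/Z$ obeys $\zeta'\ge\zeta^2-\mu^2-Ce^{-2t}$. The positive part of $\zeta-\mu$ therefore satisfies $(\zeta-\mu)_+'\ge2\mu(\zeta-\mu)_+-Ce^{-2t}$. Integration gives $\int_0^\ell(\zeta-\mu)_+dt\le C/\mu$, and the lower bound follows.

We also need the response of $F$ to its arguments. For two such solutions $u_1\le u_2$ with the same $N$, and with $g_1\le g_2$ and $L_1\le L_2$,
\begin{equation}
F(g_2,L_2)-F(g_1,L_1)\asymp(g_2-g_1)\int\psi_1u_2+\int_{k>L_1}\psi_2u_1 .
\label{resp}
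\end{equation}
To prove this, let $d=u_2-u_1$. Subtracting the two equations, paired with $\psi_1$ and $\psi_2$, gives
\[
D\equiv\int\omega\,d=\int\psi_1\,(K_2-K_1)*\psi_2+\int_{k>L_1}\psi_2u_1,\qquad
\omega=\theta(L_1-k)\frac{u_1u_2(u_1+u_2)}{E_1E_2(E_1+E_2)}.
\]
Since $K_i\asymp1/q$ and $K_2-K_1\asymp(g_2-g_1)/q$, the quantity $D$ is comparable to the right-hand side of Eq.~(\ref{resp}). For the same reason $d\asymp q^{-1}*\sigma$, where $\sigma=\psi_2-\psi_1+(g_2-g_1)\psi_2\ge0$. The weight $\omega$ is at least $c$ on the unit disk and at most $C(1+k)^{-3}$ everywhere, so $q^{-1}*\omega\asymp1/(1+k)$. Hence
\[
d(0)\asymp\int\frac\sigma k,\qquad D\asymp\int\frac{\sigma}{1+k}\ge c\,(g_2-g_1).
\]
On the unit disk $\psi_2-\psi_1\le k^2d/E_1^3$, so $\int_{k<1}\sigma/k\le CD$. Therefore $d(0)\asymp D$, which is Eq.~(\ref{resp}). Note also that $\int\psi_1u_2\asymp1+\int_0^{\ell_1}Z_1Z_2\,dt$.

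Suppose now that $g_*<g_c$. Take $g$ slightly above $g_*$, and let $L$ solve $F(g,L)=1$. Apply Eq.~(\ref{resp}) with $L_1=L_2=L$ and $g_2=g$, lowering $g_1$ from $g$ to $g_*$. By Eq.~(\ref{profile}), $1-F(g_1,L)\asymp g-g_1$ as long as $F(g_1,L)\ge1/2$. By continuity this remains true down to $g_1=g_*$. Thus
\[
1-F(g_*,L)\asymp g-g_*,\qquad F_\infty(g_*)=1 .
\]
Next apply Eq.~(\ref{resp}) at $g_*$ with $L_2=2L_1$. For $L_1<k<2L_1$ both solutions are of order $L_1^{-1/2-\mu}$. For $u_1$, which is outside its cutoff there, this follows from monotonicity and from $|Z_1'|\le CZ_1\le Cy_1$. So $F(g_*,2L_1)-F(g_*,L_1)\asymp L_1^{-2\mu}$. Summing over $L_1=2^jL$ gives $1-F(g_*,L)\asymp L^{-2\mu}$. Hence $g-g_*\asymp(m/\Lambda)^{2\mu}$, which is Eq.~(\ref{power}).

Suppose instead that $g_c$ is finite and $F_\infty(g_c)<1$. Then $g_*=g_c$, and $\nu^2\asymp g-g_c$. For the solution with $u(0)=1$, Eqs.~(\ref{ode}) and (\ref{r}) give, on $[0,\ell]$,
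\[
Z(t)=\int_{-\infty}^t\frac{\sin\nu(t-t')}{\nu}\,(r_2-r_1)\,dt'=A\,\frac{\sin\nu t}{\nu}+B\cos\nu t+O(e^{-t/2}),
\]
with $A$ and $B$ bounded. The same integral shows that $Z'$ is bounded. The boundary condition then bounds $Z(\ell)$, so that $|A\sin\nu\ell|\le C\nu$.

Since $Z>0$ and $Z''+(\nu^2-Ce^{-2t})Z\le0$, Sturm comparison gives $\ell\le\sqrt2\,\pi/\nu+\ln(1/\nu)+C$. Thus $\nu\ell\le3\pi/2$ for small $\nu$. Now use Eq.~(\ref{resp}) with $g_1=g_c$ and equal cutoffs, where $Z_1\le C$ by Eq.~(\ref{profile}) and $Z_2\le C+|A|t$:
\[
0<1-F_\infty(g_c)\le C\nu^2\,(1+\ell+|A|\ell^2)\le C\nu+C|A|(\nu\ell)^2 .
\]
Both $|A|$ and $\nu\ell$ are therefore bounded away from zero. It follows that $\nu\ell=\pi+O(\nu)$, which is Eq.~(\ref{KT}).

It remains to decide which case occurs. On the line $\lambda=\lambda_c$ one has $N=N_cb/(1+b)$, so $K$ increases strictly with $N$. A strict increase from $K$ to $K'$ raises $F$ by at least $\int(K'-K)\psi$, which is bounded below uniformly in $L\ge1$. Let $N_t$ be the infimum of those $N<N_c$ for which $F_\infty(g_c)>1$. Then $F_\infty(g_c)$ exceeds one for $N_t<N<N_c$, is at most one at $N_t$, and is less than one for $N<N_t$. At $N=2.7$, Eq.~(\ref{bounds}) gives $g_*<67$ while $g_c>92$. Hence $N_t<2.7$.

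For the lower bound on $N_t$, put $\gamma=\int\tilde K\le8\lambda b/\pi$. The convolution of the radially decreasing functions $\psi$ and $k^{-3/2}$ is largest at the origin, so for $u\le1$
\begin{equation}
\int_{-\infty}^\infty r_1\,dt\le\gamma\int_0^\infty\frac{\psi\,dk}{\sqrt k}\le\gamma\int_0^\infty\frac{dk}{\sqrt{k(1+k^2)}}<3.709\,\gamma .
\label{r1}
\end{equation}
Suppose that a solution with $u(0)=1$ exists at $N=1$, $g=g_c$. There $b<0.56$, $\gamma<0.326$ and $g/4\pi<0.357$. We have $\int_0^\infty\psi\,dk\le1/\lambda_c<{\rm arcsinh}\,40$, so the last integral in Eq.~(\ref{r1}) may be stopped at $k=40$. This lowers it below $3.40$, and $\int r_1dt<1.11$. On the other hand, $u(1-k/E)\ge u-k$, Eq.~(\ref{low}) and $L\ge4\pi/g$ give
\[
\int_{-\infty}^\ell r_2\,dt\ge\int_0^\infty\Big[1-\Big(1+\frac g{4\pi}\Big)k\Big]_+\frac{dk}{\sqrt k}=\frac43\Big(1+\frac g{4\pi}\Big)^{-1/2}>1.14 .
\]
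At $\nu=0$, Eq.~(\ref{ode}) then gives $Z'(\ell)>0$, contradicting the boundary condition. The same holds for $N$ slightly above one, so $N_t>1$.

For $N\ge6$ we have $\lambda<2/\pi N<\lambda_c/2$. Integrate Eq.~(\ref{log}) over $t$, using $z\le y$, $\int k_0dt=1/\lambda_c$ and Eq.~(\ref{r1}). This gives $\int_1^\infty\psi\,dk\le\int y\,dt\le7.5\gamma$. A solution with $u(0)=1$ therefore requires $1\le\gamma+\lambda(1+7.5\gamma)$, or $\gamma\ge1-O(1/N)$. But
\[
\gamma\le\frac2{\pi N}\int_0^\infty\frac{1-f}{1/b+f}\,dq\le\frac3{2N}\,[\ln(1+b)+C],
\]
with an absolute constant $C$. Thus $\ln(1+b)\ge2N/3-O(1)$, which is the lower bound in Eq.~(\ref{bounds}). Since the sum in Eq.~(\ref{nu}) equals $(1/4-\mu^2)^{-1}+O(1)$, the large-$N$ form of $\beta$ follows as well.

For $N>N_t$ all threshold points $(\lambda_*,b_*)$ have $F_\infty=1$. By strict monotonicity, none of them can dominate another in both coordinates. They also satisfy $b_*/(1+b_*)=\pi N\lambda_*/2$. Therefore $\lambda_*$ strictly decreases with $N$, and it cannot jump, because $b_*$ would jump in the same direction. If its limit as $N\downarrow N_t$ were below $\lambda_c$, nearby threshold points would be dominated by a point of the line $\lambda=\lambda_c$ with $N<N_t$, where $F_\infty<1$. Hence $\beta\to\infty$ at $N_t$. This completes the proof of (i) and (ii).

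We turn to $T>0$, with $g_*<g<g_c$. If $m$ in Eq.~(\ref{pol}) is held fixed, the comparison argument applies to Eq.~(\ref{gap}) unchanged. Its solution $\Delta_{m,T}$ is thus continuous in $m>0$ and $T\ge0$. Choose $m_1$ below the zero-temperature gap. Then $\Delta_{m_1,T}(0)>m_1$ at $T=0$, and hence at small $T$. Since $\Delta_{m,T}\le g\Lambda/4\pi$, some larger $m$ satisfies $\Delta_{m,T}(0)=m$. For $T>g\Lambda/8\pi$ there is no solution, because $\tanh x\le x$.

Because $g<g_c$, we can pick $x_0$ with $g/[4\pi(1+bf(x_0))]\le\lambda_c$. Equation (\ref{pol}) implies
\[
\chi(q)\ge\frac q8f\Big(\frac qm\Big),\qquad \chi(q)\ge\frac{2T}\pi\Big(\ln2-\frac{m^2}{4T^2}\Big).
\]
Suppose that $m\le\vartheta T$, where $\vartheta=\min(1,2/x_0)$. For $q\le x_0m$ the second bound gives $\chi\ge T/4\ge q/8$. For $q>x_0m$ the first gives $\chi\ge qf(x_0)/8$. The kernel of Eq.~(\ref{gap}) is then at most $\lambda_c/2\pi q$, and Eq.~(\ref{Kato}) excludes a gapped solution. This proves (iii).

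For (iv), choose units in which the desired maximum of the gap is one, so that the cutoff is $L\ge4$. Fix $\bar g\ge3$. From now on $c$ and $C$ depend only on $\eta$ and, locally uniformly, on $N$. They do not depend on $L$ or $\bar g$. Every radial function $0\le u\le1$ satisfies
\begin{equation}
\frac{cq^2}{1+q}\le\chi_u(q)\le C(1+q).
\label{chi}
\end{equation}
For the upper bound, use $|{\bf n}-(\hat{\bf k},0)|^2\le2\min(1,k^{-2})$ and $E\ge k$ to compare with the massless value $q/8$. For the lower bound, keep only $k\ge2(1+q)$. There $E\le\sqrt2k$, and the numerator in Eq.~(\ref{bubble}) is at least half of its massless value.

Given $u$, introduce the kernels
\[
K(q)=\frac{\max(1,\tau/\bar g)}{8\pi^2\,[\,q/\min(\tau,\bar g)+N\chi_u(q)\,]},
\]
which increase with $\tau$ and equal the physical kernel at $g=\tau$ when $\tau\le\bar g$. Solve $v=K*\psi$, where $\psi=\eta\phi$ and $\phi=v/\sqrt{k^2+v^2}$. The comparison principle still holds, and $v=0$ for $\tau\le4\pi\lambda_c$. If $p,q\le\rho\le2$, at least a third of the circle of radius $q$ about ${\bf p}$ lies in the disk $k\le\rho$. Using a constant on that disk as a subsolution, we find
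\begin{equation}
\tfrac13\int_{q<\rho}K\ge\sqrt{\rho^2+h^2}\quad\Longrightarrow\quad v\ge h\ \hbox{ for } k\le\rho .
\label{disk}
\end{equation}
So there is a unique $\tau>4\pi\lambda_c$ with $\max v=1$. Call this solution $v=\Phi(u)$. Equations (\ref{chi}) and (\ref{disk}) give $\tau\le C\bar g$ and
\begin{equation}
\int_{q<2}K\le3\sqrt5,\qquad \frac c{1+q}\le K(q)\le\frac{C(1+q)}{q^2}.
\label{Kb}
\end{equation}
Since $K\le\tau/8\pi^2q$, we also have $v\le C'/(1+p)$, where $C'$ depends on $L$ and $\bar g$ but not on $u$.

Let $I=\int\psi/(1+k)$. Equation (\ref{Kb}) gives $v\ge cI/(1+p)$, so $I\le C$. We claim that also $I\ge c$. If $\int_{q<1/10}K\ge1/2$, this follows from (\ref{disk}) with $\rho=h=1/10$. Otherwise
\[
1=\max v\le\frac12+C\sup_{\bf p}\int\frac{\psi({\bf k})\,d^2k}{1+|{\bf p}-{\bf k}|}\le\frac12+C\,(I+I^{1/3}).
\]
Here the region $|{\bf p}-{\bf k}|>(1+p)/2$ contributes at most $3I$. The rest is bounded by H\"older's inequality with exponents $3$ and $3/2$, using $\psi\le2/(1+k)$. Consequently $v\ge c/(1+p)$.

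Next we bound the gradient of $v$. For $|{\bf a}|\le1$ let $v_a({\bf k})=v({\bf k}+{\bf a})$, and suppose that $s=\sup v_a/v$, which is finite, exceeds one. By concavity, replacing $v$ with $sv$ turns $\phi$ into at most $s\phi-(s-1)\phi^3$. Shifting the explicit momentum dependence of $\psi$ changes it by at most $C|{\bf a}|\xi$, where $\xi=\theta(L+1-k)\,v_a/(1+k)^2$. Thus
\[
v_a\le sv-(s-1)\,K*(\eta\phi^3)+C|{\bf a}|\,K*\xi .
\]
The first convolution is at least $c/(1+p)$. The second is at most $C/(1+p)$. This follows by splitting at $|{\bf p}-{\bf k}|=(1+p)/2$ and using Eq.~(\ref{Kb}), $\xi\le(1+k)^{-2}$ and $\int\xi\le C(1+I)$. As $v\le C'/(1+p)$, the definition of $s$ forces $c(s-1)\le C|{\bf a}|$. So $v$ has a Lipschitz constant $M$ independent of $u$, $L$ and $\bar g$.

The radial $M$-Lipschitz functions with $0\le u\le\min[1,C'/(1+k)]$ form a compact convex set in the supremum norm, and $\Phi$ maps it into itself. The map is continuous, by dominated convergence in Eq.~(\ref{bubble}) and by the uniqueness of $\tau$ and $v$. Schauder's theorem provides a fixed point $u=v$. There $|\nabla{\bf n}|\le C/(1+k)$, so $\chi_v\le Cq^2$ for $q\le1$. If $\tau\ge\bar g$, then
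\[
\int_{q<1}K\ge\frac1{4\pi}\int_0^1\frac{dq}{1/\bar g+Cq},
\]
which violates Eq.~(\ref{Kb}) once $\bar g$ is large enough. With this choice of $\bar g$ we have $\tau<\bar g$, and $v$ solves the physical equation at $g=\tau$. This proves (iv).

Lines of continuously varying exponents ending at a KT point are known in the gauged Nambu-Jona-Lasinio model and in holography \cite{lines}, where they are produced by an added interaction or deformation. Here nothing is added. The line is generated at momenta of the order of the gap by the loss of screening. In particular, the limit $g\to\infty$, $N\to N_c$, in which Ref.~\cite{LK} fitted the KT law, lies entirely inside the gapped region of the self-consistent equation.

Our bounds place $N=1$ in the KT regime and every integer $N\ge3$ in the power-law regime. They do not decide the case $N=2$, nor the scaling exactly at $N_t$. For the full bubble we have established the early onset but not its exponent. All statements concern solutions of the static gap equation, and no free energies have been compared. Retardation, velocity renormalization and vertex corrections are also sensitive to small momentum transfers, and their effect on the new regime remains open.

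In summary, once screening is treated self-consistently, the static excitonic gap equation has no critical number of species. Its KT transition survives below a multicritical value $N_t<2.7$. Above it, the gap opens with the power law (\ref{power}) at a coupling that linearization does not detect, and near this onset it is destroyed discontinuously by temperature.

\end{document}
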